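# A short proof of the tunneling asymptotics for the hard-core model on finite triangular lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hard-core model on the periodic $2K\times 3L$ triangular grid has three maximum-occupancy configurations. Zocca proved that, at large fugacity $\lambda$, the Metropolis dynamics passes from one of them to another in an asymptotically exponential time of order $\lambda^{\min\{K,2L\}+1+o(1)}$. We give a short, self-contained proof. The energy barrier is identified through a color that cannot change along low-energy paths. The limit laws follow by observing the chain only on the three configurations, where tunneling times are exactly geometric. Neither the pathwise theory of metastability nor the absence of deep cycles is needed, and the mean tunneling times are obtained up to constant factors.

## 1 Introduction

The *hard-core model* describes particles that sit on the vertices of a graph and are not allowed to be adjacent. At *fugacity* $\lambda=e^\beta$, a configuration with $n$ particles has weight $\lambda^n$. When $\lambda$ is large, the Metropolis dynamics spends nearly all its time in configurations of maximum occupancy. The times it takes to pass between them are called *tunneling times*.

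Nardi, Zocca and Borst [12] determined the asymptotics of these times on square grids, extending for this purpose the *pathwise approach* to metastability [11]. The critical configurations on the square grid were later described in [1], and bipartite graphs with two different fugacities were treated in [7]. Our subject is the theorem of Zocca [13] for triangular grids.

The proof in [13] has three parts. First, the energy barrier between the three maximum-occupancy configurations is computed. Second, every other configuration is shown to lie in a strictly shallower valley ("absence of deep cycles"), so that the general theorems of [12] apply. Third, a coupling and Laplace transforms give the exponential law for a single target configuration, which those theorems do not cover.

We shorten the first part and replace the other two, together with the theorems of [12], by one elementary computation.

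* Every configuration at least two energy units below the barrier contains a monochromatic cross, and changing the color of the cross takes at least three updates. This bounds the barrier from below without any case analysis.
* Counted in visits to the three maximum-occupancy configurations, each tunneling time is exactly geometric. By Kac's formula, the mean time between visits tends to $1$, however deep the other valleys are. This gives all the assertions at once, for both target sets.

Several ingredients come from earlier work, although everything needed for the tunneling theorem is proved below. The stripes and crosses, the counting of missing particles stripe by stripe, and the use of reflections are from [13], which builds on [6, 12]. Our sweeps are a condensed form of the energy reduction algorithms of [13]. Observing a chain on a subset of its states is the *trace process* method of Beltrán and Landim [2, 3]. Kim and Seo [10] applied it to the ground states of the Ising and Potts models, and they too use stationarity to discard the time spent elsewhere. Estimating escape probabilities by a cut and a path is standard in the potential-theoretic approach [3, 4]. What we add is the color invariant of Lemma 3.3 and Proposition 3.4, and the direct argument of Subsection 4.2.

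## 2 Model description and main results

Fix integers $K\ge2$ and $L\ge1$. The $2K\times3L$ *triangular grid* $\Lambda$ with periodic boundary conditions has the $N=6KL$ sites
$$V=\{(i,j)\in\mathbb Z_{2K}\times\mathbb Z_{6L}: i\equiv j \pmod 2\}.$$
The six neighbors of $(i,j)$ are $(i,j\pm2)$ and $(i\pm1,j\pm1)$. The *row* $r_i$ consists of the $3L$ sites with first coordinate $i$, and the *column* $c_j$ of the $K$ sites with second coordinate $j$.

Call the site $(i,j)$ *gray*, *black* or *white* according as $j\equiv0,1$ or $2\pmod 3$. The three color classes are denoted by $\mathbf a,\mathbf b,\mathbf c$. Each is an independent set with $2KL$ sites.

A *hard-core configuration* is an independent set $\sigma\subseteq V$, whose elements are the occupied sites. Let $\mathcal X$ be the set of these configurations, and define the *energy*
$$H(\sigma):=2KL-|\sigma|.$$
This is the Hamiltonian of [13] up to an additive constant. Write $\sigma\sim\sigma'$ if $\sigma,\sigma'\in\mathcal X$ differ in exactly one site. The Metropolis chain $\{X_t\}_{t\ge0}$ at inverse temperature $\beta\ge0$ has transition probabilities
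$$P(\sigma,\sigma')=\frac1N\,e^{-\beta[H(\sigma')-H(\sigma)]^+}\qquad\text{for }\sigma\sim\sigma',$$
and stays put with the remaining probability. It is irreducible, since every configuration communicates with the empty one. It is reversible with respect to
$$\mu(\sigma)=\frac{e^{-\beta H(\sigma)}}{Z},\qquad Z=\sum_{\sigma\in\mathcal X}e^{-\beta H(\sigma)}.$$

The translations $(i,j)\mapsto(i+k,j+k)$ and the reflections $(i,j)\mapsto(i,2k-j)$ are automorphisms of $\Lambda$ that permute the color classes. In particular they preserve $H$ and $P$. The reflection in $c_k$ fixes the color of $c_k$ and exchanges the other two. Hence *every permutation of $\mathbf a,\mathbf b,\mathbf c$ is induced by a symmetry of the chain*.

Let $\tau^\sigma_A$ be the first time $t\ge0$ at which the chain started in $\sigma$ lies in $A\subseteq\mathcal X$, and put
$$m:=\min\{K,2L\},\qquad \Gamma:=m+1 .$$

**Theorem 2.1** (Asymptotic behavior of tunneling times [13, Theorem 2.1]). *As $\beta\to\infty$:*

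(i) $\mathbb P\big(e^{\beta(\Gamma-\varepsilon)}\le\tau^{\mathbf a}_{\{\mathbf b,\mathbf c\}}\le\tau^{\mathbf a}_{\mathbf b}\le e^{\beta(\Gamma+\varepsilon)}\big)\to1$ *for every $\varepsilon>0$;*

(ii) $\frac1\beta\log\mathbb E\tau^{\mathbf a}_{\mathbf b}\to\Gamma$ *and* $\frac1\beta\log\mathbb E\tau^{\mathbf a}_{\{\mathbf b,\mathbf c\}}\to\Gamma$;

(iii) $\tau^{\mathbf a}_{\{\mathbf b,\mathbf c\}}/\mathbb E\tau^{\mathbf a}_{\{\mathbf b,\mathbf c\}}\xrightarrow{d}\mathrm{Exp}(1)$;

(iv) $\tau^{\mathbf a}_{\mathbf b}/\mathbb E\tau^{\mathbf a}_{\mathbf b}\xrightarrow{d}\mathrm{Exp}(1)$.

In the arXiv text of [13], the two hitting times in (i) appear in the opposite order. This is a misprint: $\tau^{\mathbf a}_{\{\mathbf b,\mathbf c\}}\le\tau^{\mathbf a}_{\mathbf b}$ always holds, and by symmetry equality has probability $1/2$. Our proof also sharpens (ii), by showing that both means lie between two positive constant multiples of $e^{\beta\Gamma}$.

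With little extra work we obtain the companion result on convergence to equilibrium. Let $\rho$ be the *spectral gap*, that is, one minus the second largest eigenvalue of $P$. The *mixing time* is
$$t^{\rm mix}(\varepsilon):=\min\Big\{t\ge0:\max_{\sigma\in\mathcal X}\|P^t(\sigma,\cdot)-\mu\|_{\rm TV}\le\varepsilon\Big\}.$$

**Theorem 2.2** (Mixing time and spectral gap, cf. [13, Theorem 2.2]). *There are constants $0<\kappa_1\le\kappa_2<\infty$ such that*
$$\kappa_1e^{-\beta\Gamma}\le\rho\le\kappa_2e^{-\beta\Gamma}\qquad\text{for all }\beta\ge0.$$
*Moreover, $\frac1\beta\log t^{\rm mix}(\varepsilon)\to\Gamma$ as $\beta\to\infty$, for every $0<\varepsilon<2/3$.*

The last limit is stated in [13] for all $0<\varepsilon<1$, but it fails for $\varepsilon>2/3$; see Remark 1 at the end of the paper.

Section 3 contains the combinatorial part of the proofs and Section 4 the probabilistic part.

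## 3 Energy landscape analysis

A *path* is a sequence $\omega_0\sim\omega_1\sim\dots\sim\omega_n$ in $\mathcal X$, and its *height* is $\max_kH(\omega_k)$. The *communication height* $\Phi(\sigma,\sigma')$ is the least height of a path from $\sigma$ to $\sigma'$. The minimizers of $H$ are called *stable*, and they form the set $\mathcal X^s$.

**Theorem 3.1** (Structural properties of the energy landscape).

(i) $\mathcal X^s=\{\mathbf a,\mathbf b,\mathbf c\}$, *and* $\min H=0$.

(ii) $\Phi(\mathbf s,\mathbf s')=\Gamma$ *for distinct* $\mathbf s,\mathbf s'\in\mathcal X^s$.

(iii) $\Phi(\sigma,\mathbf b)\le H(\sigma)+\Gamma$ *for every* $\sigma\in\mathcal X$.

Theorem 2.1 uses only (i) and (ii). Statement (iii) is included for Theorem 2.2.

### 3.1 Geometrical properties of hard-core configurations

A *horizontal stripe* is a set $r_i\cup r_{i+1}$. A *vertical stripe* is a set $c_{j-1}\cup c_j\cup c_{j+1}$, and $c_j$ is its *middle column*.

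**Lemma 3.2** (Full stripes). *Let $\sigma\in\mathcal X$.*

(i) *A horizontal stripe holds at most $2L$ particles of $\sigma$. If it holds $2L$, they occupy precisely its sites of one color.*

(ii) *A vertical stripe holds at most $K$ particles of $\sigma$. If it holds $K$, its middle column is either completely occupied or empty.*

We call a stripe *full* when it attains its bound.

*Proof.* (i) The stripe has one site in each of the $6L$ columns, and sites one or two columns apart are neighbors. Going around the stripe, successive particles are therefore at least three columns apart. So there are at most $2L$ of them, and if there are $2L$, every gap equals three.

(ii) The sites of the stripe in any two consecutive rows form a triangle. Going around the $2K$ rows, successive particles are therefore at least two rows apart. So there are at most $K$ of them, and if there are $K$, their rows all have the same parity. A site of the stripe lies in the middle column $c_j$ exactly when its row has the parity of $j$. Hence all or none of the $K$ particles lie in $c_j$. ∎

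For $\mathbf s\in\{\mathbf a,\mathbf b,\mathbf c\}$, a *cross of color $\mathbf s$* is a set $(\mathbf s\cap S)\cup c_j$, where $S$ is a horizontal stripe and $c_j\subseteq\mathbf s$.

**Lemma 3.3** (Low-energy configurations have a color).

(i) *Every $\sigma\in\mathcal X$ with $H(\sigma)<m$ contains a cross.*

(ii) *If $\sigma,\sigma'\in\mathcal X$ contain crosses of different colors, then they differ in at least three sites.*

*Proof.* (i) Partition $V$ into $K$ horizontal stripes. Since $H(\sigma)<K$, one of them, say $S$, is full. Thus $\sigma\cap S=\mathbf s\cap S$ for some color $\mathbf s$.

Now partition $V$ into the $2L$ vertical stripes whose middle columns have color $\mathbf s$. Since $H(\sigma)<2L$, one of these is full. Its middle column meets $S$ in an occupied site, so it is completely occupied.

(ii) Let $c_j$ be the column of the cross in $\sigma$, and let $S'$ be the stripe of the cross in $\sigma'$. They meet in a site $v\in\sigma$. The four sites of $S'$ in columns $j\pm1$ and $j\pm2$ are neighbors of $v$, and two of them have the color of the cross in $\sigma'$. These two sites lie in $\sigma'\setminus\sigma$, and $v$ lies in $\sigma\setminus\sigma'$. ∎

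**Proposition 3.4** (Lower bound on the communication height). $\Phi(\mathbf a,\mathbf b)\ge m+1$.

*Proof.* Suppose that a path from $\mathbf a$ to $\mathbf b$ has height at most $m$, and delete its terms of energy $m$. No two deleted terms are consecutive, because every step changes the energy by one. What remains is a sequence from $\mathbf a$ to $\mathbf b$ whose terms have energy less than $m$, and in which successive terms differ in at most two sites.

By Lemma 3.3, every term contains a cross and all these crosses have the same color. This is impossible, as $\mathbf a$ contains a gray cross and $\mathbf b$ a black one. ∎

### 3.2 Reference path

Given a set $W\subseteq V$ and an ordering of the black sites, the *sweep* from $\sigma\in\mathcal X$ is the following path. First remove the non-black particles in $W$, one at a time. Then go through the black sites in order. At each vacant one, remove the neighboring particles one at a time and then occupy the site.

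A sweep adds only black particles and never removes one, and it ends in $\mathbf b$. We use two sweeps.

* The *row sweep* has $W=r_{-1}\cup r_0$. It treats the rows $r_0,r_1,\dots,r_{2K-1}$ in turn, in any order within a row.
* The *column sweep* has $W=c_{-1}\cup c_0$. It treats the columns $c_1,c_4,\dots,c_{6L-2}$ in turn, each by increasing row index.

Every non-black site has a black neighbor in the preceding row, and one in the nearest preceding black column. Together with the choice of $W$, this shows that when the black site $(i,j)$ is reached, no non-black particle is left in $r_{i-1}\cup r_i$ (row sweep) or in $c_{j-2}\cup c_{j-1}$ (column sweep). The only neighbors of $(i,j)$ that can then be occupied are
$$(i+1,j-1),\ (i+1,j+1)\qquad\text{in the row sweep,}\tag{1}$$
$$(i-1,j+1),\ (i+1,j+1),\ (i,j+2)\qquad\text{in the column sweep.}\tag{2}$$

**Proposition 3.5** (Reference path). $\Phi(\mathbf a,\mathbf b)\le m+1$.

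*Proof.* Run either sweep from $\mathbf a$. Clearing $W$ raises the energy to $2L$ in the row sweep and to $K$ in the column sweep. There are never any white particles, and each of the lists (1) and (2) contains only one gray site. So every later removal is immediately followed by an addition. The two sweeps therefore have heights at most $2L+1$ and $K+1$, respectively. ∎

### 3.3 Proof of Theorem 3.1

(i) Partition $V$ into $K$ horizontal stripes. Lemma 3.2(i) gives $H\ge0$, and $H$ vanishes at $\mathbf a,\mathbf b,\mathbf c$. If $H(\sigma)=0$, all $K$ stripes are full. By Lemma 3.3(i), $\sigma$ contains a column of some color $\mathbf s$. This column meets every stripe, so $\sigma=\mathbf s$ by Lemma 3.2(i).

(ii) This follows from Propositions 3.4 and 3.5 and symmetry.

(iii) Suppose first that $2L\le K$, and run the row sweep from $\sigma$. Clearing $W$ takes at most $2L$ removals. The two sites in (1) are neighbors, so every later removal is immediately followed by an addition. The height is thus at most $H(\sigma)+2L+1$.

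Suppose now that $K<2L$. Split the columns into $3L$ adjacent pairs. Some pair holds at most $2K/3$ particles of $\sigma$, hence at most $K-1$. By (ii), it suffices to reach any stable configuration within height $H(\sigma)+\Gamma$. We may therefore translate $\sigma$ so that this pair is $c_{-1}\cup c_0$, and run the column sweep.

Treating the column $c_j$ changes only the stripe $c_j\cup c_{j+1}\cup c_{j+2}$ and leaves it full. So the energy at the start of each column is at most $H(\sigma)+K-1$. The last two sites in (2) are neighbors, so the first site of a column needs at most two removals. Each later site needs at most one, because $(i-1,j+1)$ is a neighbor of the occupied site $(i-2,j)$. Within a column the energy thus never exceeds its starting value by more than two, and the height is at most $H(\sigma)+K+1$. ∎

## 4 Proofs of the main results

By Theorem 3.1(i), we have $3\le Z\le|\mathcal X|$, and $Z\to3$ as $\beta\to\infty$. Put $C:=N|\mathcal X|$, which does not depend on $\beta$.

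### 4.1 Two estimates for the Dirichlet form

For $f:\mathcal X\to\mathbb R$, define
$$\mathcal E(f):=\sum_{\sigma}e^{-\beta H(\sigma)}f(\sigma)\,(f-Pf)(\sigma)=\frac1N\sum_{\sigma\sim\sigma'}e^{-\beta\max\{H(\sigma),H(\sigma')\}}\big(f(\sigma)-f(\sigma')\big)^2 .\tag{3}$$
The last sum runs over unordered pairs, and the equality follows from reversibility. Let
$$U:=\{\sigma\in\mathcal X:\Phi(\mathbf a,\sigma)<\Gamma\}.$$
By Theorem 3.1(ii), $U$ contains $\mathbf a$ but neither $\mathbf b$ nor $\mathbf c$.

**Lemma 4.1** (Cut and path estimates).

(i) $\mathcal E(\mathbf 1_U)\le Ce^{-\beta\Gamma}$.

(ii) $(f(\sigma)-f(\sigma'))^2\le Ce^{\beta\Phi(\sigma,\sigma')}\mathcal E(f)$ *for all $f$ and all $\sigma,\sigma'\in\mathcal X$.*

*Proof.* (i) If $\sigma\in U$, $\sigma'\notin U$ and $\sigma\sim\sigma'$, then $H(\sigma')\ge\Gamma$. There are at most $C$ such pairs.

(ii) Take a path from $\sigma$ to $\sigma'$ of least height and without repetitions. It has fewer than $|\mathcal X|$ steps, each with weight at least $e^{-\beta\Phi(\sigma,\sigma')}/N$ in (3). Apply the Cauchy–Schwarz inequality to the sum of the increments of $f$ along it. ∎

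### 4.2 Proof of Theorem 2.1

Start the chain in a stable configuration, and let $0=T_0<T_1<T_2<\cdots$ be all the times $t$ with $X_t\in\mathcal X^s$. By the strong Markov property, $Y_n:=X_{T_n}$ is a Markov chain on $\{\mathbf a,\mathbf b,\mathbf c\}$. By symmetry, its six transitions between distinct states all have the same probability $p=p(\beta)$. Below, a subscript on $\mathbb E$ indicates the initial configuration.

**Proposition 4.2** (The chain observed on the stable configurations). *For every $\mathbf s\in\mathcal X^s$,*
$$\mathbb E_{\mathbf s}T_1=\frac Z3,\qquad\text{and}\qquad C^{-1}e^{-\beta\Gamma}\le2p\le Ce^{-\beta\Gamma}.\tag{4}$$

*Proof.* Let $g(\sigma):=\mathbb E\tau^\sigma_{\mathcal X^s}$. Conditioning on the first step shows that $1+Pg-g$ vanishes off $\mathcal X^s$ and equals $\mathbb E_{\mathbf s}T_1$ at $\mathbf s\in\mathcal X^s$. Integrating against the stationary measure $\mu$ gives Kac's formula [9],
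$$\sum_{\mathbf s\in\mathcal X^s}\mu(\mathbf s)\,\mathbb E_{\mathbf s}T_1=1 .$$
The three terms are equal by symmetry, and $\mu(\mathbf s)=1/Z$. This proves the first claim.

Let $h(\sigma)$ be the probability that $\mathbf a$ is the first stable configuration visited from $\sigma$, time $0$ included. Then $h=\mathbf 1_U$ on $\mathcal X^s$, $h=Ph$ off $\mathcal X^s$, and $Ph(\mathbf a)=1-2p$. The first expression in (3) therefore gives $\mathcal E(h)=2p$. Lemma 4.1(ii), applied to $h$ and the pair $\mathbf a,\mathbf b$, now yields the lower bound on $2p$.

For the upper bound, note that $\mathbf 1_U-h$ and $h-Ph$ have disjoint supports. The mixed term in the expansion of the quadratic form $\mathcal E$ thus vanishes, and
$$\mathcal E(\mathbf 1_U)=\mathcal E(h)+\mathcal E(\mathbf 1_U-h)\ge2p .$$
Lemma 4.1(i) completes the proof. ∎

*Proof of Theorem 2.1.* Start the chain in $\mathbf a$, and let $A$ be either $\{\mathbf b\}$ or $\{\mathbf b,\mathbf c\}$. Put
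$$\tau:=\tau^{\mathbf a}_A,\qquad M:=\min\{n:Y_n\in A\},\qquad q:=|A|\,p ,$$
so that $\tau=T_M\ge M$. From *every* stable configuration outside $A$, the chain $Y$ enters $A$ in one step with probability $q$. Hence $\mathbb P(M>n)=(1-q)^n$. Since $q\to0$ by (4), we get $qM\xrightarrow{d}\mathrm{Exp}(1)$.

The event $\{M>n\}$ is determined by the trajectory up to time $T_n$. The strong Markov property and (4) therefore give
$$\mathbb E\tau=\sum_{n\ge0}\mathbb E\big[(T_{n+1}-T_n)\mathbf 1_{\{M>n\}}\big]=\frac Z3\sum_{n\ge0}(1-q)^n=\frac{Z}{3q}.\tag{5}$$
By (4), this lies between two positive constant multiples of $e^{\beta\Gamma}$, which proves (ii).

By (5), the nonnegative random variable $q\tau-qM$ has mean $Z/3-1\to0$. It thus tends to $0$ in probability, and
$$q\tau\xrightarrow{d}\mathrm{Exp}(1).\tag{6}$$
Since $q\,\mathbb E\tau=Z/3\to1$, this proves (iii) and (iv).

Finally, (4) gives $qe^{\beta(\Gamma-\varepsilon)}\to0$ and $qe^{\beta(\Gamma+\varepsilon)}\to\infty$. So (i) follows from (6) for the two choices of $A$. ∎

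### 4.3 Proof of Theorem 2.2

For the spectral gap we follow the classical argument of Holley and Stroock [8]. By the Rayleigh principle, $\rho$ is the minimum of $\mathcal E(f)/(Z\operatorname{Var}_\mu f)$ over nonconstant $f$. Since $\operatorname{Var}_\mu\mathbf 1_U\ge\mu(\mathbf a)\mu(\mathbf b)=Z^{-2}$, Lemma 4.1(i) gives $\rho\le|\mathcal X|Ce^{-\beta\Gamma}$. In the other direction, Lemma 4.1(ii) and Theorem 3.1(iii) give, for every $f$,
$$Z\operatorname{Var}_\mu f\le\sum_\sigma e^{-\beta H(\sigma)}\big(f(\sigma)-f(\mathbf b)\big)^2\le|\mathcal X|\,Ce^{\beta\Gamma}\mathcal E(f).\tag{7}$$
This proves both bounds on $\rho$.

Now fix $0<\varepsilon<2/3$ and $\delta>0$. By Theorem 2.1(i), $P^t(\mathbf a,\{\mathbf b,\mathbf c\})\to0$ uniformly over $t<e^{\beta(\Gamma-\delta)}$, whereas $\mu(\{\mathbf b,\mathbf c\})\to2/3$. Hence $t^{\rm mix}(\varepsilon)\ge e^{\beta(\Gamma-\delta)}$ for large $\beta$.

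For the upper bound we use the standard inequality for irreducible reversible chains [5, Proposition 3],
$$\|P^t(\sigma,\cdot)-\mu\|_{\rm TV}\le\mu(\sigma)^{-1/2}\alpha_*^{\,t},$$
where $\alpha_*$ is the largest modulus of an eigenvalue of $P$ other than $1$. Order the configurations by their number of particles. As $\beta\to\infty$, the matrix $P$ converges to a triangular matrix with nonnegative diagonal, so any negative eigenvalues tend to $0$. Since $\rho\to0$, it follows that $\alpha_*=1-\rho$ for large $\beta$. Together with $\mu(\sigma)\ge e^{-2KL\beta}/|\mathcal X|$, this gives
$$t^{\rm mix}(\varepsilon)=O(\beta/\rho)=O(\beta e^{\beta\Gamma}).\qquad ∎$$

**Remark 1.** The limit in Theorem 2.2 fails for $\varepsilon>2/3$; we make no claim at $\varepsilon=2/3$. For this remark only, we quote [13, Theorem 3.1(iii)]: every $\sigma\notin\mathcal X^s$ satisfies $\Phi(\sigma,\mathbf s)\le H(\sigma)+\Gamma-1$ for some $\mathbf s\in\mathcal X^s$.

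Arguing as in (7) for functions that vanish on $\mathcal X^s$, we find that the chain killed on $\mathcal X^s$ has Perron eigenvalue at most $1-\kappa e^{-\beta(\Gamma-1)}$, where $\kappa=1/(C|\mathcal X|)$. So for $t=\lceil e^{\beta(\Gamma-1/2)}\rceil$ and every $\sigma$,
$$\mathbb P(\tau^\sigma_{\mathcal X^s}>t)\le\mu(\sigma)^{-1/2}\big(1-\kappa e^{-\beta(\Gamma-1)}\big)^t\to0 .$$
From a stable configuration, the total variation distance to $\mu$ never exceeds its initial value $1-1/Z$, which tends to $2/3$. By the strong Markov property, $t^{\rm mix}(\varepsilon)\le\lceil e^{\beta(\Gamma-1/2)}\rceil$ for each $\varepsilon>2/3$ and all large $\beta$.

## References

[1] S. Baldassarri, V. Jacquier and A. Zocca. Critical configurations of the hard-core model on square grid graphs. *Combin. Probab. Comput.* (2025). arXiv:2308.05041.

[2] J. Beltrán and C. Landim. Tunneling and metastability of continuous time Markov chains. *J. Stat. Phys.* 140 (2010). arXiv:0910.4088.

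[3] J. Beltrán and C. Landim. Metastability of reversible finite state Markov processes. *Stochastic Process. Appl.* 121 (2011). arXiv:1009.4090.

[4] A. Bovier, M. Eckhoff, V. Gayrard and M. Klein. Metastability and low lying spectra in reversible Markov chains. *Comm. Math. Phys.* 228 (2002), 219–255.

[5] P. Diaconis and D. Stroock. Geometric bounds for eigenvalues of Markov chains. *Ann. Appl. Probab.* 1 (1991), 36–61.

[6] S. Greenberg and D. Randall. Slow mixing of Markov chains using fault lines and fat contours. *Algorithmica* 58 (2010), 911–927.

[7] F. den Hollander, F. R. Nardi and S. Taati. Metastability of hard-core dynamics on bipartite graphs. *Electron. J. Probab.* 23 (2018). arXiv:1710.10232.

[8] R. Holley and D. Stroock. Simulated annealing via Sobolev inequalities. *Comm. Math. Phys.* 115 (1988), 553–569.

[9] M. Kac. On the notion of recurrence in discrete stochastic processes. *Bull. Amer. Math. Soc.* 53 (1947), 1002–1010.

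[10] S. Kim and I. Seo. Approximation method to metastability: an application to non-reversible, two-dimensional Ising and Potts models without external fields. arXiv:2212.13746.

[11] F. Manzo, F. R. Nardi, E. Olivieri and E. Scoppola. On the essential features of metastability: tunnelling time and critical configurations. *J. Stat. Phys.* 115 (2004), 591–642.

[12] F. R. Nardi, A. Zocca and S. C. Borst. Hitting time asymptotics for hard-core interactions on grids. *J. Stat. Phys.* 162 (2016). arXiv:1503.06757.

[13] A. Zocca. Tunneling of the hard-core model on finite triangular lattices. *Random Structures Algorithms* 55 (2019), 215–246. arXiv:1701.07004.
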